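\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist{leftmargin=9mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
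\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[A short proof of superlinear gradient growth]{A short proof of superlinear gradient growth for the 2D Euler equation without boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Yao and Zhou proved that the vorticity gradient grows superlinearly for an open set of data near an orbitally stable steady state on $\TT^2$ with a saddle point, and for certain compactly supported perturbations of the Lamb dipole in $\RR^2$. We obtain both theorems from one short argument. The moving frame is found by interpolating arbitrary stability shifts at integer times. The growth then follows from the intermediate value theorem and Fubini's theorem. On the torus, the argument also removes their assumption that the steady state has no smaller period, and the perturbation can be taken small in $L^\infty$.
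\end{abstract}

\maketitle

\section{Introduction}

We study the vorticity $\omega$ of an ideal incompressible fluid in $\Omega=\TT^2$ or $\RR^2$, which obeys
\begin{equation}\label{euler}
\partial_t\omega+\bu\cdot\nabla\omega=0,\qquad \bu=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
On the torus, $\omega$ has mean zero. Our purpose is to give a simpler proof of the two main theorems of Jeong--Yao--Zhou \cite{JYZ} on the growth of $\|\nabla\omega(t,\cdot)\|_{L^\infty}$.

\subsection{Previous works on gradient growth}

Smooth solutions of \eqref{euler} are global, and their gradients grow at most double exponentially \cite{Yud,MB}. The following lower bounds are the most relevant here.

\begin{itemize}[leftmargin=\parindent]
\item Denisov \cite{Den} found the first superlinear growth, for perturbations of $\cos x_1+\cos x_2$ on $\TT^2$. Symmetry holds a saddle point in place. Fluid drains away from it through a channel between two level curves, and the channel has to narrow because the available area is finite.

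\item Kiselev--\v{S}ver\'ak \cite{KS} reached the double exponential rate in a disc. On $\TT^2$, Zlato\v{s} \cite{Z} obtained exponential growth of the gradient for $C^{1,\alpha}$ vorticity. Both use odd symmetry.

\item Choi--Jeong \cite{CJ} proved linear growth for smooth compactly supported data in $\RR^2$, using the stability of the Lamb dipole due to Abe--Choi \cite{AC}.

\item Jeong--Yao--Zhou \cite{JYZ} carried out Denisov's argument in a frame that follows a drifting saddle. This gave superlinear growth for an open set of data on $\TT^2$, and for compactly supported data in $\RR^2$.

\item More recently, Alazard--Said \cite{AS} showed that small scale creation is generic in the sense of Baire. Chen--Zhang \cite{CZ} constructed smooth solutions in $\RR^2$ with much faster growth, from data that are not compactly supported.
\end{itemize}

Most of the work in \cite{JYZ} goes into the moving frame, which is built by different methods in the two domains. We show that continuous dependence on the data over a unit time interval already provides such a frame, in both cases. We also shorten the argument at the saddle.

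\subsection{Small scale formation on $\TT^2$}

Let $\TT^2=\RR^2/(2\pi\ZZ)^2$, and let $C^1_0(\TT^2)$ and $C^\infty_0(\TT^2)$ consist of the $C^1$ and $C^\infty$ functions with mean zero. We take two definitions from \cite{JYZ}.

\begin{definition}\label{def:stable}
A steady state $\omega^*\in C^1_0(\TT^2)$ is \emph{orbitally stable up to a translation} if for each $\ep>0$ there is $\delta>0$ such that every solution with $\omega_0\in C^1_0(\TT^2)$ and $\|\omega_0-\omega^*\|_{L^2}<\delta$ satisfies
\[
\inf_{\ba}\|\omega(t,\cdot)-\omega^*(\cdot-\ba)\|_{L^2}<\ep\quad\text{for all }t\ge0.
\]
\end{definition}

\begin{definition}\label{def:saddle}
A \emph{saddle point} of a steady state $\omega^*$ is a critical point of $\Phi^*=\Delta^{-1}\omega^*$ at which $D^2\Phi^*$ has one positive and one negative eigenvalue.
\end{definition}

\begin{theorem}[Growth on $\TT^2$]\label{thm:torus}
Let $\omega^*\in C^1_0(\TT^2)$ be a steady state of \eqref{euler} that is orbitally stable up to a translation and has a saddle point. For every $\ep\in(0,1)$ there are $\delta>0$ and $\tilde\omega_0\in C^\infty_0(\TT^2)$, with
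\[
\|\tilde\omega_0-\omega^*\|_{L^\infty}<\ep,
\]
such that every solution with $\omega_0\in C^1_0(\TT^2)$ and $\|\omega_0-\tilde\omega_0\|_{L^\infty}<\delta$ satisfies
\begin{equation}\label{growth}
\int_0^\infty\|\nabla\omega(t,\cdot)\|_{L^\infty}^{-1}\,dt<1
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\|\nabla\omega(t,\cdot)\|_{L^\infty}}{t\log t}=\infty.
\end{equation}
\end{theorem}

The first assertion in \eqref{growth} implies the second, because $\int_2^\infty (t\log t)^{-1}dt=\infty$. We therefore only prove the first.

\begin{remark}
Theorem~\ref{thm:torus} contains \cite[Theorem 1.3]{JYZ}. There the integral is bounded by a constant $C_0(\omega^*)$, and $\tilde\omega_0$ satisfies $\|\tilde\omega_0-\omega^*\|_{L^2}<\ep$ and $\|\tilde\omega_0\|_{L^\infty}\le\|\omega^*\|_{L^\infty}+3$. To recover this, apply our statement with $\min\{\ep,1\}/(2\pi)$ in place of $\ep$. That theorem also assumes that no nonzero translation of $\TT^2$ fixes $\omega^*$. Its authors expected this assumption to be removable, and we do not use it.
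\end{remark}

\begin{example}
For $\alpha,\beta>0$, the steady state $\alpha\cos x_1+\beta\cos x_2$ has a saddle point at $(\pi,0)$, and it is orbitally stable up to a translation by Wang--Zuo \cite{WZ}.
\end{example}

We now compare the proofs. The overall plan is that of \cite{JYZ}: perturb $\omega^*$ along two segments near the saddle, pass to a slowly moving frame, and apply Denisov's area principle. The last two steps are done differently.

\smallskip
\emph{The frame.} In \cite{JYZ} the shift is defined through the phases of two Fourier coefficients of $\omega$. One has to find suitable modes, exclude jumps between the branches of the resulting equation, and differentiate the phases, exploiting a cancellation. We use no formula for the shift. Take \emph{any} shifts given by stability at the integer times. By Gr\"onwall's inequality, a shift that fits at time $n$ still fits at time $n+1$. Consecutive shifts are therefore close, modulo periods of $\omega^*$, and it is enough to interpolate between them. This gives no rate for the speed of the frame, but none is needed.

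\smallskip
\emph{The saddle.} In \cite{Den} one follows a connected component of the region inside a level curve, by induction in time. In \cite[Appendix A]{JYZ} one solves an inflow problem for a truncated scalar, follows components of its level sets, and computes a flux. We instead extend the velocity outside a box as a bounded perturbation of the linear saddle. A particle then stays in the box during $[0,t]$ as soon as one coordinate is bounded at time $0$ and the other at time $t$. The only topology left is the intermediate value theorem on a segment.

\smallskip
Several ingredients have precedents. Choi--Jeong \cite{CJ} already compared the shifts of the Lamb dipole over bounded time intervals, using the distance between the dipole and its translates together with a Lagrangian bootstrap. See \cite{AJY,LSZ} for later shift estimates. The $L^p$ control of the velocity and the use of an exit strip appear in \cite{Den}. Modifying a vector field away from a saddle is a standard device in invariant manifold theory, and conditions at the two ends of a time interval are familiar from Shilnikov's boundary value problem \cite{Sh}.

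\subsection{Small scale formation on $\RR^2$}

Let $\omega_L$ be the Lamb dipole, recalled in Section~\ref{sec:lamb}. Let $\calX_{odd,+}$ be the set of $\omega\in L^1\cap L^\infty(\RR^2)$ with $|\bx|\omega\in L^1$ that are odd in $x_2$ and nonnegative for $x_2>0$. Write
\[
\|\omega\|_{\calX}:=\|x_2\omega\|_{L^1}+\|\omega\|_{L^2}.
\]
The next statement is \cite[Theorem 1.5]{JYZ}, with the constant there equal to $1$.

\begin{theorem}[Growth on $\RR^2$]\label{thm:plane}
For every $\ep>0$ there are $\delta>0$ and a smooth, compactly supported $\tilde\omega_0\in\calX_{odd,+}$, with
\[
\|\tilde\omega_0-\omega_L\|_{\calX}\le\ep,\qquad|\supp\tilde\omega_0|\le4,\qquad\|\tilde\omega_0\|_{L^\infty}\le\|\omega_L\|_{L^\infty}+2,
\]
such that \eqref{growth} holds for every solution whose initial data $\omega_0\in C^1(\RR^2)\cap\calX_{odd,+}$ satisfies
\[
\|\omega_0-\tilde\omega_0\|_{\calX}\le\delta,\qquad|\supp\omega_0|\le5,\qquad\|\omega_0-\tilde\omega_0\|_{L^\infty}\le1.
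\]
\end{theorem}

As in \cite{JYZ}, the stability of $\omega_L$ is taken from \cite{AC}. Apart from this, both proofs use only the classical theory of \eqref{euler}.

\subsection{Organization of the paper}

Section~\ref{sec:torus} proves Theorem~\ref{thm:torus}. Section~\ref{sec:plane} checks that the same argument applies to the dipole and proves Theorem~\ref{thm:plane}. Both use a lemma on linear transport, which is proved in Appendix~\ref{app}.

\subsection{Notations}

\begin{itemize}
\item Functions on $\TT^2$ are viewed as periodic functions on $\RR^2$, so all shifts lie in $\RR^2$. A \emph{period} of $\omega^*$ is any $\bh\in\RR^2$ with $\omega^*(\cdot+\bh)=\omega^*$. Lebesgue norms are taken over $\Omega$ unless another set is shown, and $|E|$ is the area of $E$.
\item By the solution of \eqref{euler} we mean the Yudovich solution \cite{Yud,MB}. For our data $\omega$ is $C^1$, the velocity is bounded, and $\bu,\nabla\bu$ are continuous.\footnote{No global bound on $\nabla\omega_0$ is needed for this. The flow is H\"older continuous, so $\omega$ is locally H\"older continuous. Interior Schauder estimates then make $\nabla\bu$ continuous, so the flow is $C^1$. If $\|\nabla\omega(t,\cdot)\|_{L^\infty}=\infty$, its reciprocal is read as $0$.} The flow preserves area, so $\|\omega(t,\cdot)\|_{L^\infty}$ and $|\supp\omega(t,\cdot)|$ are constant.
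\end{itemize}

\section{Superlinear growth on the torus}\label{sec:torus}

Let $\omega^*$ be as in Theorem~\ref{thm:torus}, with velocity $\bu^*$ and saddle point $\bx_0$. Call $\omega_0\in C^1_0(\TT^2)$ \emph{admissible} if $\|\omega_0\|_{L^\infty}\le\|\omega^*\|_{L^\infty}+3$. Set $\|\cdot\|_*:=\|\cdot\|_{L^2}$ and
\[
\bU:=\bu^*-\bc,\qquad\text{where }\bc:=\mathbf0 .
\]
The traveling velocity $\bc$ is kept in the formulas so that they also cover the dipole. Sections~\ref{sec:frame} and~\ref{sec:moving} use only the following four facts.

\begin{enumerate}[label=(P\arabic*)]
\item \emph{$\omega^*$ is Lipschitz with $\nabla\omega^*\in L^4$, and $\bU$ is $C^1$ with bounded gradient. Moreover $\bU\cdot\nabla\omega^*=0$ a.e., $\bU(\bx_0)=\mathbf0$, and $D\bU(\bx_0)$ has eigenvalues $\pm\lambda$ with $\lambda>0$.}

The regularity of $\bU$ follows from Schauder estimates. The matrix $D\bU(\bx_0)$ has trace zero and determinant $\det D^2\Phi^*(\bx_0)<0$.

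\smallskip
\item \emph{For each $\gamma>0$ there is $\delta_0>0$ such that, if $\omega_0$ is admissible and $\|\omega_0-\omega^*\|_*<\delta_0$, then}
\[
\|\omega_0-\omega^*\|_{L^4}<\gamma\quad\text{and}\quad\inf_{\ba}\|\omega(t,\cdot+\ba)-\omega^*\|_{L^4}<\gamma\quad\text{for all }t\ge0.
\]
This follows from Definition~\ref{def:stable} and $\|f\|_{L^4}^2\le\|f\|_{L^2}\|f\|_{L^\infty}$.

\smallskip
\item \emph{There is a constant $C_1$ such that $\|\nabla^\perp\Delta^{-1}\theta\|_{L^\infty}\le C_1\|\theta\|_{L^4}$ whenever $\theta=\omega(t,\cdot+\ba)-\omega^*$ with $\omega_0$ admissible.}

Use H\"older's inequality. The Biot--Savart kernel is bounded by $C/|\bx|$, so its $L^{4/3}$ norm is uniformly bounded over sets of area at most $4\pi^2$.

\smallskip
\item \emph{For each $r>0$ there is $m>0$ such that, if $\|\omega^*(\cdot+\bh)-\omega^*\|_{L^4}<m$, then $\bh$ is within distance $r$ of a period of $\omega^*$.}

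Indeed, this norm is a continuous function of $\bh$ on the compact space $\TT^2$, and it vanishes only at the periods.
\end{enumerate}

\subsection{Constructing the moving frame}\label{sec:frame}

\begin{proposition}\label{prop:frame}
For each $\sigma>0$ there is $\delta_0>0$ with the following property. If $\omega_0$ is admissible and $\|\omega_0-\omega^*\|_*<\delta_0$, then there is $\bp\in C^1([0,\infty);\RR^2)$ with $\bp(0)=\mathbf0$ and
\begin{equation}\label{frame}
\|\bu(t,\cdot+\bp(t))-\dot\bp(t)-\bU\|_{L^\infty}\le\sigma\quad\text{for all }t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Set $C_2:=\exp(C_1\|\nabla\omega^*\|_{L^4})$ and $r:=\sigma/(C_1C_2+\|\nabla\bU\|_{L^\infty}+2)$. Take $m$ from (P4), put $\gamma:=\min\{r,m/(1+C_2)\}$, and take $\delta_0$ from (P2). Then there are shifts $\ba_0=\mathbf0,\ba_1,\ba_2,\dots$ such that the functions
\[
\theta_n(t,\bx):=\omega(t,\bx+\bc t+\ba_n)-\omega^*(\bx)
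\]
satisfy $\|\theta_n(n,\cdot)\|_{L^4}<\gamma$.

\medskip
\noindent\textbf{Step 1. Each shift fits for one unit of time.}
Let $\bw_n:=\nabla^\perp\Delta^{-1}\theta_n$. Since $\bU\cdot\nabla\omega^*=0$, we have
\[
\partial_t\theta_n+(\bU+\bw_n)\cdot\nabla\theta_n=-\bw_n\cdot\nabla\omega^*.
\]
Integrate along the area-preserving flow of $\bU+\bw_n$ and use (P3). For $t\ge n$ this gives
\[
\|\theta_n(t,\cdot)\|_{L^4}\le\gamma+C_1\|\nabla\omega^*\|_{L^4}\int_n^t\|\theta_n(s,\cdot)\|_{L^4}\,ds.
\]
By Gr\"onwall's inequality,
\begin{equation}\label{unit}
\|\theta_n(t,\cdot)\|_{L^4}\le C_2\gamma\quad\text{and}\quad\|\bw_n(t,\cdot)\|_{L^\infty}\le C_1C_2r\qquad\text{for }t\in[n,n+1].
\end{equation}

\medskip
\noindent\textbf{Step 2. Consecutive shifts are close.}
For $\bh=\ba_{n+1}-\ba_n$ we have
\[
\omega^*(\cdot+\bh)-\omega^*=\theta_{n+1}(n+1,\cdot)-\theta_n(n+1,\cdot+\bh).
\]
The right side has $L^4$ norm less than $(1+C_2)\gamma\le m$. By (P4), $\bh$ is within $r$ of a period. Subtracting a period from $\ba_{n+1}$ only translates $\theta_{n+1}$ and $\bw_{n+1}$, and changes none of their norms. Doing so for $n=0,1,2,\dots$ in turn, we may assume that $|\ba_{n+1}-\ba_n|\le r$ for all $n$.

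\medskip
\noindent\textbf{Step 3. Interpolation.}
For $t\in[n,n+1]$ define
\[
\bp(t):=\bc t+\ba_n+\bb_n(t),\qquad\bb_n(t):=\sin^2\Big(\frac{\pi(t-n)}2\Big)(\ba_{n+1}-\ba_n).
\]
Then $\bp$ is $C^1$, $\bp(0)=\mathbf0$, $|\bb_n|\le r$ and $|\dot\bb_n|\le2r$. On this interval,
\[
\bu(t,\bx+\bp)-\dot\bp-\bU(\bx)=\bw_n(t,\bx+\bb_n)+\big(\bU(\bx+\bb_n)-\bU(\bx)\big)-\dot\bb_n.
\]
By \eqref{unit}, the right side is at most $(C_1C_2+\|\nabla\bU\|_{L^\infty}+2)r=\sigma$ in absolute value.
\end{proof}

\subsection{Evolution in the moving frame}\label{sec:moving}

Let $B$ be a matrix whose columns are unit eigenvectors of $D\bU(\bx_0)$, for $\lambda$ and $-\lambda$ in this order. Thus $B^{-1}D\bU(\bx_0)B=\Lambda:=\operatorname{diag}(\lambda,-\lambda)$. Put $Q:=[-1,1]^2$. For $\eta>0$, the parallelogram $\bx_0+\eta BQ$ has the two inflow sides
\[
\Gamma^\pm_\eta:=\bx_0+\eta B\big([-1,1]\times\{\pm1\}\big).
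\]

\begin{proposition}\label{prop:criterion}
For each sufficiently small $\eta>0$ there is $\delta_0>0$ with the following property. If $\omega_0$ is admissible, $\|\omega_0-\omega^*\|_*<\delta_0$, and
\[
\kappa:=\min_{\Gamma_\eta^+}\omega_0-\max_{\Gamma_\eta^-}\omega_0>0,
\]
then
\[
\int_0^\infty\|\nabla\omega(t,\cdot)\|_{L^\infty}^{-1}\,dt\le\frac{16\eta}{\lambda\kappa}.
\]
\end{proposition}

\begin{proof}
Since $\bU$ is differentiable and vanishes at $\bx_0$, for all small $\eta$ we have
\[
\big|(\eta B)^{-1}\bU(\bx_0+\eta B\bz)-\Lambda\bz\big|\le\lambda/8\quad\text{for }\bz\in Q.
\]
Take $\delta_0$ and $\bp$ from Proposition~\ref{prop:frame} with $\sigma=\lambda\eta/(8\|B^{-1}\|)$, and set
\begin{align*}
\rho(t,\bz)&:=\omega(t,\bx_0+\eta B\bz+\bp(t)),\\
\bv(t,\bz)&:=(\eta B)^{-1}\big[\bu(t,\bx_0+\eta B\bz+\bp(t))-\dot\bp(t)\big].
\end{align*}
Then $\bv$ is bounded and divergence free, and $\partial_t\rho+\bv\cdot\nabla\rho=0$. By \eqref{frame}, $|\bv-\Lambda\bz|\le\lambda/4$ on $Q$. As $\bp(0)=\mathbf0$, the values of $\rho(0,\cdot)$ on the top side of $Q$ exceed those on the bottom side by at least $\kappa$. The claim follows from Lemma~\ref{lem:saddle} and $|\partial_2\rho|\le\eta\|\nabla\omega(t,\cdot)\|_{L^\infty}$.
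\end{proof}

\subsection{Proof of superlinear growth on the torus}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:torus}}}]
Fix $\eta<\min\{1,\lambda\ep/32\}$ so small that Proposition~\ref{prop:criterion} applies and $|\omega^*-\omega^*(\bx_0)|\le\ep/8$ on $\Gamma^\pm_\eta$. Let $\delta_0$ be given by that proposition, and put $\delta:=\min\{\ep/16,\delta_0/(8\pi)\}$.

Choose a smooth $\chi:\TT^2\to[0,1]$ with $\chi=1$ on $\Gamma_\eta^+$, $\chi=0$ on $\Gamma_\eta^-$ and $\|\chi\|_{L^2}<\delta_0/2$. This is possible because the two segments are disjoint and have zero area. The function
\[
\phi(\bx):=\frac\ep2\big(\chi(\bx)-\chi(2\bx_0-\bx)\big)
\]
has mean zero, equals $\pm\ep/2$ on $\Gamma^\pm_\eta$, and satisfies $|\phi|\le\ep/2$ and $\|\phi\|_{L^2}<\delta_0/2$. Let $\omega^\sharp$ be a mollification of $\omega^*$ with $\|\omega^\sharp-\omega^*\|_{L^\infty}<\delta$, and define
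\[
\tilde\omega_0:=\omega^\sharp+\phi.
\]
Then $\tilde\omega_0\in C_0^\infty(\TT^2)$ and $\|\tilde\omega_0-\omega^*\|_{L^\infty}<\ep$.

If $\omega_0\in C^1_0(\TT^2)$ and $\|\omega_0-\tilde\omega_0\|_{L^\infty}<\delta$, then $|\omega_0-\omega^*-\phi|<2\delta\le\ep/8$. Hence $\omega_0$ is admissible, and
\[
\|\omega_0-\omega^*\|_{L^2}<4\pi\delta+\frac{\delta_0}2\le\delta_0,\qquad
\pm\big(\omega_0-\omega^*(\bx_0)\big)\ge\frac\ep4\ \text{ on }\Gamma_\eta^\pm.
\]
So $\kappa\ge\ep/2$, and Proposition~\ref{prop:criterion} bounds the integral in \eqref{growth} by $32\eta/(\lambda\ep)<1$.
\end{proof}

\section{Superlinear growth on the plane}\label{sec:plane}

\subsection{Preliminaries on the Lamb dipole}\label{sec:lamb}

Let $J_0,J_1$ be the Bessel functions of the first kind, and let $c_L$ be the first positive zero of $J_1$. In polar coordinates $(r,\vartheta)$,
\[
\omega_L:=-\frac{2c_L}{J_0(c_L)}J_1(c_Lr)\sin\vartheta\quad\text{for }r\le1,\qquad\omega_L:=0\quad\text{for }r>1.
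\]
This function belongs to $\calX_{odd,+}$. It is Lipschitz on $\RR^2$ and smooth in the open unit disc. It travels with velocity $\be_1=(1,0)$, and its velocity field $\bu_L$ is $C^1$ with bounded gradient and satisfies
\begin{equation}\label{lambvel}
\bu_L(\bx)=|\bx|^{-4}\big(x_1^2-x_2^2,\ 2x_1x_2\big)\quad\text{for }|\bx|\ge1.
\end{equation}
These classical facts are reviewed in \cite[Section 2.1]{CJ}. We use the stability theorem in the following form.

\begin{proposition}[{Abe--Choi \cite[Theorem 1.1]{AC}; see also \cite[Section 2.2]{CJ}}]\label{prop:AC}
For all $\ep,M>0$ there is $\delta>0$ such that every solution with $\omega_0\in\calX_{odd,+}$, $\|\omega_0\|_{L^1}\le M$ and $\|\omega_0-\omega_L\|_{\calX}\le\delta$ satisfies
\[
\inf_{a\in\RR}\|\omega(t,\cdot)-\omega_L(\cdot-a\be_1)\|_{\calX}\le\ep\quad\text{for all }t\ge0.
\]
\end{proposition}

\subsection{Proof of superlinear growth on the plane}

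Now take $\omega^*=\omega_L$, $\bc=\be_1$, $\bx_0=(-1,0)$ and $\|\cdot\|_*=\|\cdot\|_{\calX}$. Call $\omega_0\in C^1\cap\calX_{odd,+}$ admissible if $\|\omega_0\|_{L^\infty}\le\|\omega_L\|_{L^\infty}+3$ and $|\supp\omega_0|\le5$. The four facts of Section~\ref{sec:torus} remain true.

\begin{enumerate}[label=(P\arabic*)]
\item The traveling wave equation is $\bU\cdot\nabla\omega_L=0$ with $\bU=\bu_L-\be_1$. By \eqref{lambvel}, $\bU(\bx_0)=\mathbf0$ and $D\bU(\bx_0)=\operatorname{diag}(2,-2)$. So $\lambda=2$, and we take $B=I$.
\item Apply Proposition~\ref{prop:AC} with $M=5(\|\omega_L\|_{L^\infty}+3)$, and interpolate as before.
\item The earlier proof applies, because $|\supp\theta|\le5+\pi<4\pi^2$.
\item The function $\bh\mapsto\|\omega_L(\cdot+\bh)-\omega_L\|_{L^4}$ is continuous, vanishes only at $\mathbf0$, and is constant for $|\bh|\ge2$.
\end{enumerate}
Hence Propositions~\ref{prop:frame} and~\ref{prop:criterion} hold in this setting.

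\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:plane}}}]
Fix $\eta<1/4$ and $\delta_0$ as in Proposition~\ref{prop:criterion}, and put $\delta:=\delta_0/2$. Take smooth functions $\zeta,\chi:\RR^2\to[0,1]$ as follows. The function $\zeta$ is radial and compactly supported in the open unit disc. The function $\chi$ equals $1$ on $\Gamma^+_\eta$ and is supported in $\{x_2>0,\ |\bx|<2\}$. Define
\[
\tilde\omega_0(\bx):=\zeta(\bx)\omega_L(\bx)+2\chi(x_1,x_2)-2\chi(x_1,-x_2).
\]
This is a smooth, compactly supported element of $\calX_{odd,+}$, with $\|\tilde\omega_0\|_{L^\infty}\le\|\omega_L\|_{L^\infty}+2$ and $\tilde\omega_0\ge2$ on $\Gamma_\eta^+$. Choosing $\supp\chi$ and $\{|\bx|<1,\ \zeta\ne1\}$ of small enough area, we get $|\supp\tilde\omega_0|\le4$ and $\|\tilde\omega_0-\omega_L\|_{\calX}<\min\{\ep,\delta\}$.

Any $\omega_0$ as in the theorem is then admissible, with $\|\omega_0-\omega_L\|_{\calX}<\delta_0$. It satisfies $\omega_0\ge1$ on $\Gamma^+_\eta$ and, being odd, $\omega_0\le-1$ on $\Gamma^-_\eta$. So $\kappa\ge2$, and Proposition~\ref{prop:criterion} bounds the integral in \eqref{growth} by $4\eta<1$.
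\end{proof}

\appendix

\section{Superlinear growth near a linear saddle}\label{app}

The following lemma is our version of the area principle of \cite{Den}; compare \cite[Lemma A.1]{JYZ}. Recall that $Q=[-1,1]^2$ and $\Lambda=\operatorname{diag}(\lambda,-\lambda)$ with $\lambda>0$.

\begin{lemma}\label{lem:saddle}
Let $\bv$ be a bounded, divergence-free vector field on $[0,\infty)\times\RR^2$, with $\bv$ and $\nabla\bv$ continuous, such that
\[
|\bv(t,\bz)-\Lambda\bz|\le\lambda/4\quad\text{for }t\ge0,\ \bz\in Q.
\]
Let $\rho$ be a $C^1$ solution of $\partial_t\rho+\bv\cdot\nabla\rho=0$, and suppose that for some $\kappa>0$
\[
\rho(0,s,1)-\rho(0,s',-1)\ge\kappa\quad\text{for all }s,s'\in[-1,1].
\]
Then
\[
\int_0^\infty\|\partial_2\rho(t,\cdot)\|_{L^\infty(Q)}^{-1}\,dt\le\frac{16}{\lambda\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection of $\RR^2$ onto $Q$, and set
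\[
\tilde\bv(t,\bz):=\bv(t,\Pi\bz)+\Lambda(\bz-\Pi\bz).
\]
This field equals $\bv$ on $Q$ and satisfies $|\tilde\bv-\Lambda\bz|\le\lambda/4$ on the whole plane. It is Lipschitz in $\bz$, locally uniformly in $t$, so its flow maps $Y_t$ are homeomorphisms of $\RR^2$. (It need not be divergence free outside $Q$.) Along each of its trajectories $\by=(y_1,y_2)$,
\begin{equation}\label{signs}
\frac{d}{dt}|y_1|\ge\frac\lambda4\ \text{ when }|y_1|\ge\frac12,\qquad
\frac{d}{dt}|y_2|\le-\frac\lambda4\ \text{ when }|y_2|\ge\frac12.
\end{equation}
In particular, if $|y_2(0)|\le1$ and $|y_1(t)|\le1$, then $\by$ lies in $Q$ throughout $[0,t]$, and so is also a trajectory of $\bv$ on that interval.

Let $S:=[\frac12,1]\times\RR$ and
\[
F_t:=\{\bz:\ |z_2|\le1,\ Y_t(\bz)\in S\}.
\]
By the last observation, $F_t\subset Q$, and on $F_t$ the map $Y_t$ agrees with the flow of $\bv$. Therefore
\begin{equation}\label{agree}
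|Y_t(F_t)|=|F_t|\qquad\text{and}\qquad\rho(t,Y_t(\bz))=\rho(0,\bz)\quad\text{for }\bz\in F_t.
\end{equation}
We estimate the area of $F_t$ from above and from below.

\medskip
\noindent\textbf{Step 1. Upper bound.}
By \eqref{signs}, a trajectory spends a total time of at most $2/\lambda$ in $S$. Fubini's theorem gives
\begin{equation}\label{upper}
\int_0^\infty|F_t|\,dt=\int_Q\int_0^\infty\mathbf 1_S(Y_t(\bz))\,dt\,d\bz\le\frac8\lambda.
\end{equation}

\medskip
\noindent\textbf{Step 2. Lower bound.}
Fix $t\ge0$ and $\xi\in[\frac12,1]$. For $s\in[-1,1]$, let $g(s)$ be the second coordinate of $Y_t^{-1}(\xi,s)$. Then $g$ is continuous, and \eqref{signs} gives $g(-1)\le-1$ and $g(1)\ge1$. Let $s_-$ be the last point where $g=-1$, and let $s_+$ be the first point after $s_-$ where $g=1$.

Since $|g|\le1$ on $[s_-,s_+]$, the segment $\{\xi\}\times[s_-,s_+]$ lies in $Y_t(F_t)$. Its endpoints are the images of a point on the bottom side of $Q$ and a point on the top side. By \eqref{agree},
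\[
\kappa\le\rho(t,\xi,s_+)-\rho(t,\xi,s_-)\le(s_+-s_-)\|\partial_2\rho(t,\cdot)\|_{L^\infty(Q)}.
\]
So each vertical section of $Y_t(F_t)$ over $[\frac12,1]$ has length at least $\kappa\|\partial_2\rho(t,\cdot)\|_{L^\infty(Q)}^{-1}$. Integrating in $\xi$ yields
\[
|F_t|=|Y_t(F_t)|\ge\frac\kappa2\,\|\partial_2\rho(t,\cdot)\|_{L^\infty(Q)}^{-1}.
\]
Together with \eqref{upper}, this proves the lemma.
\end{proof}

\end{document}
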